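\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,slashed}
\numberwithin{equation}{section}
\newcommand{\tn}{\tilde\nabla}
\newcommand{\tR}{\tilde R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\sK}{\mathsf K}
\newcommand{\sA}{\mathsf A}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\mathrm d}

\title{On the operator spectrum of squashed tri-Sasakian seven-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain all eigenvalues and multiplicities of the bosonic and fermionic operators that govern
eleven-dimensional supergravity on $AdS_4\times M$, where $M$ is any compact tri-Sasakian seven-manifold
with its squashed Einstein metric. This extends the known spectrum of the squashed seven-sphere to an
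infinite class of $\mathcal N=1$ vacua, most of them inhomogeneous. The answer is given in closed form in
terms of the scalar spectrum of the tri-Sasakian metric and the orbit types of its $SU(2)$ action. For the
squashed $N^{0,1,0}$ it gives every supermultiplet explicitly.
\end{abstract}

\section{Introduction}

This paper determines the Kaluza-Klein spectrum of eleven-dimensional supergravity on $AdS_4\times M$
when $M$ is a compact tri-Sasakian seven-manifold carrying its second, or squashed, Einstein metric. That
metric has weak $G_2$ holonomy and preserves $\mathcal N=1$ supersymmetry \cite{GS,FKMS}. The simplest
examples are the squashed seven-sphere and the squashed $N^{0,1,0}=SU(3)/U(1)$. There are also infinitely
many inhomogeneous ones, with arbitrarily large second Betti number \cite{BGMR}. The masses in $AdS_4$ are
fixed by seven operators acting on transverse, traceless modes \cite{DNP}: $\Delta_0$, $\Delta_1$,
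$\Delta_2$, $Q=\star\dd$ on 3-forms, $\Delta_L$, $\slashed D_{1/2}$ and $\slashed D_{3/2}$.

For the sphere the problem is solved. The isometry irreps were listed in \cite{NPP}. Ekhammar and Nilsson
\cite{EN} expressed the possible eigenvalues of all the operators except $\slashed D_{3/2}$ through the
Casimir $C_G$ of $G=Sp_2\times Sp_1^C$, leaving open which irreps carry which eigenvalue. Duboeuf, Malek and
Samtleben \cite{DMS} then found the full spectrum using exceptional field theory. Karlsson and Nilsson
\cite{KN} completed the coset calculation, taking the assignment of some Wess-Zumino multiplets from
\cite{DMS}. These methods rely on a generalised parallelisation or on a coset structure. For other squashed
tri-Sasakian manifolds we know only of partial results, notably the finitely many modes in the consistent
truncation of Cassani and Koerber \cite{CK}, and the classification of the modes with $\Delta_L\le 12m^2$
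by Nagy and Semmelmann \cite{NS1}. Here $R_{ab}=6m^2\delta_{ab}$. The spectrum of the unsquashed
$N^{0,1,0}$ is given in \cite{FGT}.

Our result is as follows. Consider a scalar harmonic of the tri-Sasakian metric with eigenvalue $\mu$ and
$SU(2)$ spin $k/2$. It gives rise to modes of the seven operators on the squashed manifold with spins $r/2$,
where $r\in\{k,k\pm2,k\pm4\}$. Their eigenvalues are those of the squashed sphere with $20C_G$ replaced by
\begin{equation}\label{xmu}
x=5\mu+5k(k+2)+15r(r+2).
\end{equation}
Tables \ref{mult} and \ref{eig} state exactly which modes occur, including the branch of every square root
and all exceptional cases. The remaining modes come from zero modes of Dirac operators on the
four-dimensional base. They also appear in the tables, and their number is given by \eqref{gk}.

Two ingredients are adapted from earlier work. The formula for the square of a twisted Dirac operator on
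the base is the four-dimensional case of one used by Semmelmann and Weingart \cite{SW} for eigenvalue
bounds, see also \cite{HS}. The relations between the operators on $M$ are obtained by squaring first order
$G_2$ operators, as in \cite{EN,KN}. Relations of this kind on manifolds with a Killing spinor also appear in
\cite{DF,AS,Fr}. The new steps are the reduction of all tensor spectra to the scalar one and a trace
argument that fixes the branches without constructing any eigenmodes.

Section 2 sets up a replacement for the coset description and solves the spectral problem on the base.
Section 3 gives the eigenvalues and Section 4 the multiplicities. Supermultiplets and examples follow in
Section 5, and the eigenvalues are collected in the Conclusions. Conventions and two calculations on the
base are placed in the appendices.

\section{Compactification on squashed tri-Sasakian manifolds}

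\subsection{A substitute for the coset description}

Let $M$ be a compact connected tri-Sasakian seven-manifold. We use the following standard facts \cite{BG}.
The three Reeb vectors generate a locally free $SU(2)$ action, and the tri-Sasakian metric, with Einstein
constant $6$, is $ds^2(\cB)+\xi^i\xi^i$. The quotient $\cB$ is an Einstein orbifold with Einstein constant
$12$, whose Weyl tensor vanishes on self-dual 2-forms. Locally $M$ is the principal bundle associated with
these 2-forms and $\xi^i$ is its Levi-Civita connection. We normalise the squashed metric as
\begin{equation}\label{metric}
ds^2=\tfrac15\left(ds^2(\cB)+\tfrac15\,\xi^i\xi^i\right),
\end{equation}
which corresponds to $m=3$. To restore $m$, multiply first order eigenvalues by $m/3$ and second order ones
by $m^2/9$.

Let $\cF\to M$ be the bundle of orthonormal horizontal frames in which the three self-dual 2-forms of the
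tri-Sasakian structure take their standard form. This is a compact ten-manifold with an action of
$Sp_1^A\times Sp_1^B$, such that $M=\cF/Sp_1^A$ and $Sp_1^B$ induces the Reeb action. Locally it is the spin
frame bundle of $\cB$. The group generators $A_i,B_i$ and the horizontal frame fields $T_\alpha$ therefore
satisfy the Cartan structure equations
\begin{gather}
[A_i,A_j]=\epsilon_{ijk}A_k,\qquad [B_i,B_j]=\epsilon_{ijk}B_k,\qquad [A_i,B_j]=0,\nonumber\\
[A_i,T_\alpha]=\tfrac12\eta^i_{\alpha\beta}T_\beta,\qquad
[B_i,T_\alpha]=\tfrac12\bar\eta^i_{\alpha\beta}T_\beta,\label{cartan}\\
[T_\alpha,T_\beta]=20\,\bar\eta^i_{\alpha\beta}B_i+20\,\eta^i_{\alpha\beta}(\delta_{ij}+w_{ij})A_j .\nonumber
\end{gather}
The 't Hooft symbols are given in Appendix A. The symmetric traceless function $w_{ij}$ is the Weyl tensor of
$\cB$. For the sphere, $w=0$ and $\cF=Sp_2$.

Add a group $Sp_1^C$ with left-invariant vector fields $C_i$, where $[C_i,C_j]=\epsilon_{ijk}C_k$, and write
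\begin{equation}
M=(\cF\times Sp_1^C)/H,\qquad H=Sp_1^A\times Sp_1^{B+C},\qquad K_i=B_i+C_i,\qquad T_{\hat\imath}=4B_i-6C_i .
\end{equation}
The Reeb action is now left multiplication on $Sp_1^C$. The Reeb vectors are $2B_i$ and
$T_{\hat\imath}=10B_i-6K_i$, so $T_a=(T_\alpha,T_{\hat\imath})$ projects to an orthonormal frame of
\eqref{metric}. From \eqref{cartan},
\begin{equation}\label{ricci}
[T_a,T_b]=-2a_{abc}T_c+\Omega_{ab},\qquad
\Omega_{ab}=24\,\sK^i_{ab}K_i+40(\delta_{ij}+w_{ij})\sA^i_{ab}A_j .
\end{equation}
Here $a_{abc}$ are the octonionic structure constants. The matrices of $H$ on vectors have the non-zero
entries $\sK^i_{\alpha\beta}=\frac12\bar\eta^i_{\alpha\beta}$, $\sK^i_{\hat\jmath\hat k}=\epsilon_{ijk}$ and
$\sA^i_{\alpha\beta}=\frac12\eta^i_{\alpha\beta}$. Their contractions with $a_{abc}$ vanish, so they lie in
$\mathfrak g_2$.

Tensors on $M$ are $H$-equivariant functions on $\cF\times Sp_1^C$. On them $\tn_a=T_a$ is a metric
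connection preserving $a_{abc}$. It is the $G_2$ derivative of \cite{EN}, known in the present setting as
the canonical connection \cite{AD}. Its curvature $\Omega_{ab}$ acts on each vector index through
\begin{equation}
\tR_{abcd}=24\,\sK^i_{ab}\sK^i_{cd}+40(\delta_{ij}+w_{ij})\sA^i_{ab}\sA^j_{cd},
\qquad \tR_{abad}=48\,\delta_{bd}.
\end{equation}
Removing the torsion in \eqref{ricci} gives the Levi-Civita connection, and \eqref{aa} then gives
\begin{equation}\label{LC}
\begin{gathered}
\nabla_aZ_b=\tn_aZ_b+a_{abc}Z_c,\qquad \nabla_aa_{bcd}=3c_{abcd},\\
R_{abcd}=\tR_{abcd}+\delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc}+4c_{abcd}.
\end{gathered}
\end{equation}
In particular $R_{ab}=54\delta_{ab}$. The cyclic identity for $R_{abcd}$ and $a_{eab}\tR_{abcd}=0$ imply
\begin{equation}\label{aR}
a_{acd}\tR_{cbde}=-6a_{acd}c_{cbde}=24\,a_{abe}.
\end{equation}

The role of $20C_G$ is played by
\begin{equation}
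\begin{aligned}
\cC&=-T_aT_a-24K_iK_i-40(\delta_{ij}+w_{ij})A_iA_j=\Lambda-60\,C_iC_i,\\
\Lambda&=-T_\alpha T_\alpha-40B_iB_i-40(\delta_{ij}+w_{ij})A_iA_j .
\end{aligned}
\end{equation}
With $\tilde\Box=\tn_a\tn_a$, its action on functions, 1-forms and 2-tensors is
\begin{equation}\label{Cexp}
\cC f=-\tilde\Box f,\qquad \cC Z_a=(48-\tilde\Box)Z_a,\qquad
\cC S_{ab}=(96-\tilde\Box)S_{ab}-2\tR_{acbd}S_{cd}.
\end{equation}
All fields we need lie in the $G_2$ irreps ${\bf 1},{\bf 7},{\bf 14},{\bf 27}$. In terms of Dynkin labels
$(l,t)$ of $H$,
\begin{equation}\label{branch}
\begin{gathered}
{\bf 7}=(0,2)+(1,1),\qquad {\bf 14}=(0,2)+(1,3)+(2,0),\\
{\bf 27}=(0,0)+(0,4)+(1,1)+(1,3)+(2,2).
\end{gathered}
\end{equation}
Only $l\le2$ occurs. We show in Appendix B that, for this reason, $\Lambda$ commutes with every
$H$-invariant first order operator with constant coefficients between such fields, for arbitrary $w$.

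\subsection{The spectrum on the base}

A field of type $(l,k)$ on $\cB$ is an equivariant function on $\cF$ with values in that irrep of
$Sp_1^A\times Sp_1^B$. On these fields $\Lambda$ is of Laplace type and has discrete spectrum. Fix an
eigenvalue $\lambda$ and let $d_{l,k}$ be its multiplicity. We write $[k]$ for the $Sp_1$ irrep of dimension
$k+1$, denote tensor products by juxtaposition, and set
\begin{equation}
L_l=\sum_k d_{l,k}\,[k].
\end{equation}
By the Peter-Weyl theorem for $Sp_1^C$, the fields on $M$ of $H$ type $(l,t)$ with $\Lambda=\lambda$ form the
representation $[t]L_l$ of the isometry group $Sp_1^C$. On a summand $[r]$ the eigenvalue of $\cC$ is
\begin{equation}\label{x}
x=\lambda+15\,r(r+2).
\end{equation}
Thus $L_0$ lists the scalar harmonics of $M$. The tri-Sasakian Laplacian on functions is
$-\frac15T_\alpha T_\alpha-4B_iB_i$, so its eigenvalue $\mu$ obeys $\lambda=5\mu+5k(k+2)$. This gives
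\eqref{xmu}.

We now express $L_1$ and $L_2$ through $L_0$. The Dirac operator $\slashed T_{l,k}$ of $\cB$ twisted by
$(l,k)$ exchanges $(0,1)\otimes(l,k)$ and $(1,0)\otimes(l,k)$. For $l=0,1$ the Weyl tensor drops out of its
square (\cite{SW} and Appendix B):
\begin{equation}\label{Tsq}
\slashed T_{0,k}^2=\Lambda-10(k-1)(k+3),\qquad \slashed T_{1,k}^2=\Lambda-10k(k+2).
\end{equation}
Positivity of $\slashed T_{0,k+1}^2$, $\slashed T_{1,k+1}^2$ and $\slashed T_{1,k}^2$ gives
\begin{equation}\label{bounds}
\Lambda\ge10k(k+4)\ \text{on }(0,k),\quad \Lambda\ge10(k+1)(k+3)\ \text{on }(1,k),\quad
\Lambda\ge10k(k+2)\ \text{on }(2,k).
\end{equation}
Away from its kernel a Dirac operator pairs the two chiralities. Hence
\begin{align}
d_{1,k}&=d_{0,k-1}+d_{0,k+1}&&\text{if }\lambda\ne10(k-1)(k+3),\label{pair1}\\
d_{2,k}&=d_{1,k-1}+d_{1,k+1}-d_{0,k}&&\text{if }\lambda\ne10k(k+2).\label{pair2}
\end{align}
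If $d_{0,k}\neq0$ and $\lambda>10k(k+4)$, then $d_{1,k+1}\ne0$ and so $\lambda\ge10(k+2)(k+4)$. This gap was
found by other means in \cite{NS2}. We call a multiplet $[k]$ of scalar harmonics \emph{short} if
$\lambda=10k(k+4)$, \emph{semi-short} if $\lambda=10(k+2)(k+4)$ and \emph{long} otherwise. The first two
cases mean $\mu=k(k+6)$ and $\mu=(k+2)(k+8)$, and we denote the numbers of such multiplets by $s_k$ and
$s'_k$. We call a field of type $(2,k)$ with $\lambda=10k(k+2)$ \emph{extra}, and denote the number of these
by $g_k$.

At the excluded value in \eqref{pair1}, the bounds give $d_{1,k}=0$, while the right hand side is $s_{k-1}$.
At the excluded value in \eqref{pair2} we have $d_{2,k}=g_k$, while by \eqref{bounds} and \eqref{pair1} the
right hand side is $s'_{k-2}-\delta_{k0}$. It follows that $(L_0,L_1,L_2)$ is a sum of the following blocks,
one for each scalar multiplet and one for each extra field:
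\begin{equation}\label{blocks}
\begin{aligned}
\text{long:}&\quad([k],\ [1][k],\ [2][k]), &\qquad
\text{short:}&\quad([k],\ [k-1],\ [k-2]),\\
\text{semi-short:}&\quad([k],\ [1][k],\ [2][k]-[k+2]), &
\text{extra:}&\quad(0,\ 0,\ [k]).
\end{aligned}
\end{equation}
Symbols with a negative label are zero here.

The $g_k$ are not independent spectral data. Appendix C shows that
\begin{equation}\label{gk}
g_k=e_k-s_k-s_{k-2}+s'_{k-2}-\delta_{k0},\qquad e_k=\sum_\Gamma\chi_c(\cB_\Gamma)\,\dim[k]^\Gamma .
\end{equation}
The sum runs over conjugacy classes of stabilisers $\Gamma\subset SU(2)$ of the Reeb action.
The set $\cB_\Gamma$ consists of the orbits of type $\Gamma$, $\chi_c$ is the Euler characteristic with
compact support, and $[k]^\Gamma$ is the $\Gamma$-invariant subspace.

Finally, scalar harmonics have $\lambda=0$ (constants), $\lambda=50$ (with $k=1$) or $\lambda\ge80$. The
1-forms make up $[2]L_0+[1]L_1$, so they have $r=2$ in the first case and odd $r$ in the second. Therefore
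\begin{equation}\label{gap}
x\ge80\quad\text{on all 1-forms and on all non-constant functions.}
\end{equation}

\section{Eigenvalue spectra on squashed tri-Sasakian manifolds}

In this section $\lambda$ and $r$ are fixed, so all spaces of modes are finite dimensional and $\cC=x$. We
write $n_1,n_7,n_{14},n_{27}$ for the numbers of $Sp_1^C$ multiplets of fields in the four $G_2$ irreps,
$P_7,P_{14},P_{27}$ for the $G_2$ projectors on 2-tensors, and
\begin{equation}
\rho_j=\sqrt{x+j}.
\end{equation}
Every mode will be built from primary modes of four kinds, called $f$, $Z^\pm$, $Y$ and $h^\pm$. The
eigenvalues take the same form as on the sphere \cite{EN,KN}. We derive them here because we need them
without homogeneity and with an exact count of the modes.

\subsection{Forms of rank 0 and 1}

The modes $f$ are the scalar harmonics, with $\Delta_0=x$. On the first index of any tensor define
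\begin{equation}
(DS)_{a\dots}=a_{abc}\tn_bS_{c\dots},\qquad (\dv S)_{\dots}=\tn_aS_{a\dots}.
\end{equation}
The operator $D$ is self-adjoint. By \eqref{ricci}, $a_{abc}\tn_b\tn_c=-6\tn_a$, so
\begin{equation}\label{Dgrad}
D\,\tn=-6\tn,\qquad \dv D=-6\dv .
\end{equation}
Using \eqref{aa} and $\frac12c_{aebd}[\tn_b,\tn_d]=-\Omega_{ae}-4a_{aef}\tn_f$ we find
\begin{equation}
\begin{aligned}
D^2S_{a\dots}&=\tn_b\tn_aS_{b\dots}-\tilde\Box S_{a\dots}+\tfrac12c_{aebd}[\tn_b,\tn_d]S_{e\dots}\\
&=2DS_{a\dots}+\tn_a\dv S_{\dots}-\tilde\Box S_{a\dots}-2\Omega_{ab}S_{b\dots}.
\end{aligned}
\end{equation}
Comparison with \eqref{Cexp} gives
\begin{equation}\label{Dsq}
D^2-2D-\tn\dv=\begin{cases}x+48&\text{on 1-forms},\\ x&\text{on 2-tensors}.\end{cases}
\end{equation}
So $D=-6$ on gradients, and the transverse 1-forms split into modes $Z^\pm$ with
\begin{equation}
DZ^\pm=\kappa Z^\pm,\qquad \kappa=1\pm\rho_{49}.
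\end{equation}
By \eqref{LC}, $\Box=\tilde\Box-2D-6$ on 1-forms. On $Z^\pm$ this gives
\begin{equation}
\Delta_1=x+12+2\kappa=\kappa^2-36 .
\end{equation}
The bound \eqref{gap} implies $|\kappa-1|>11$. Killing vectors are the transverse modes with
$\Delta_1=108$, so they are exactly the $Z^-$ with $\kappa=-12$, that is $x=120$. We write $n_Z^\pm$ for the
numbers of $Z^\pm$, $n_Z$ for their sum and $n_K$ for the number of Killing multiplets.

\subsection{Spin 1/2}

Let $\zeta$ be the Killing spinor and $\zeta_a=\gamma_a\zeta$. Every spinor is uniquely of the form
$f\zeta+Z_a\zeta_a$, and \eqref{spinor} gives
\begin{equation}\label{dirac}
\slashed D(f\zeta+Z_a\zeta_a)=-\left(\tfrac{21}2f+\dv Z\right)\zeta
+\left(\nabla_af+\tfrac32Z_a-DZ_a\right)\zeta_a .
\end{equation}
For $Z^\pm$ this is diagonal. On the pair $f\zeta$, $(\nabla_af)\zeta_a$ it gives
$(\slashed D+\frac{21}2)(\slashed D-\frac{15}2)=x$. Hence
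\begin{equation}
Z^\pm:\ \ \slashed D_{1/2}=\tfrac32-\kappa,\qquad\qquad f:\ \ \slashed D_{1/2}=-\tfrac32\pm\rho_{81},
\end{equation}
with only the lower sign for constant $f$. By \eqref{gap}, $\zeta$ is the only mode with eigenvalue
$\pm\frac{21}2$.

\subsection{2-forms}

On 2-tensors let $\Delta S_{ab}=-\Box S_{ab}-2R_{acbd}S_{cd}+108S_{ab}$. This is $\Delta_2$ on antisymmetric
tensors and $\Delta_L$ on symmetric ones. Put $(cS)_{ab}=c_{abcd}S_{cd}$ and $D'S=(DS^T)^T$. Then \eqref{LC}
gives
\begin{equation}
\begin{aligned}
\Box S&=\tilde\Box S-2(D+D')S-12S+2(\delta\tr S-S^T-cS),\\
R_{acbd}S_{cd}&=\tR_{acbd}S_{cd}+(\delta\tr S-S^T-4cS)_{ab},
\end{aligned}
\end{equation}
and therefore
\begin{equation}\label{Delta}
\Delta=x+2(D+D')+\begin{cases}60&\text{on }{\bf 7},\\0&\text{on }{\bf 14},\\28&\text{on }{\bf 27}.\end{cases}
\end{equation}
On ${\bf 14}$ and ${\bf 27}$ the divergences defined by $\nabla$ and $\tn$ agree.

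The modes $Y$ are the transverse 2-forms in ${\bf 14}$, and $n_Y$ is their number. By \eqref{schur}, $DY$ has
only a ${\bf 27}$ part. It is thus symmetric, $(D+D')Y=0$ and $\Delta_2Y=xY$.

The orthogonal complement of these modes in ${\bf 14}$ consists of the forms $P_{14}\dd Z$. For $Z^\pm$ one
has $P_7\dd Z=\frac13(\kappa+6)\,i_Za$, so
$\|P_{14}\dd Z\|^2=\frac23(\kappa+6)(\kappa-12)\|Z\|^2$. This is non-zero, and hence
\begin{equation}\label{nY}
n_{14}=n_Y+n_Z .
\end{equation}
It follows that 2-forms modulo exact ones are spanned by the $Y$ and the $U=i_Za$, with $Z$ an arbitrary
1-form. The quotient contains $n_7+n_{14}-n_Z=n_7+n_Y$ multiplets, so these form a basis. From \eqref{aa},
\begin{equation}\label{DU}
DU=\delta\dv Z+\tn Z-2(\tn Z)^T-i_{DZ}\,a .
\end{equation}
Since $\dd Z=\tn Z-(\tn Z)^T+2U$, equation \eqref{Delta} becomes $\Delta_2U=(x+48)U-4\,i_{DZ}\,a+6\,\dd Z$.
The transverse spectrum equals the spectrum on the quotient, and is therefore
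\begin{equation}
Y:\ \Delta_2=x,\qquad Z^\pm:\ \Delta_2=\kappa(\kappa-6),\qquad \text{non-constant }f:\ \Delta_2=x+72 .
\end{equation}
The harmonic 2-forms are exactly the $Y$ with $x=0$.

\subsection{Lichnerowicz}

Let $h$ be symmetric, traceless and transverse. By \eqref{schur}, $Dh$ lies in ${\bf 14}+{\bf 27}$, and by
\eqref{Dgrad} it is transverse on its first index. On the second index, \eqref{ricci} and \eqref{aR} give
\begin{equation}
\tn_b(Dh)_{ab}=a_{acd}[\tn_b,\tn_c]h_{db}
=-24a_{abe}h_{eb}+48a_{acd}h_{dc}-2a_{acd}a_{bce}\tn_eh_{db}=0,
\end{equation}
where the last term vanishes by \eqref{aa}. So $D$ preserves the space of transverse tensors in
${\bf 14}+{\bf 27}$, and there $D^2=2D+x$.

The span of the $Y$ and $DY$ is invariant under $D$, and $\|DY\|^2=x\|Y\|^2$ in the tensor norm. Its
orthogonal complement is also invariant and consists of symmetric tensors. It splits into modes $h^\pm$ with
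\begin{equation}
Dh^\pm=\nu h^\pm,\qquad \nu=1\pm\rho_1 .
\end{equation}
Their numbers are $n_h^\pm$, with sum $n_h$. Since $P_{27}D(DY)=2DY$, equation \eqref{Delta} gives
\begin{equation}
DY\ (x\neq0):\ \ \Delta_L=x+36,\qquad\qquad h^\pm:\ \ \Delta_L=x+28+4\nu=(\nu+1)^2+27 .
\end{equation}

We also need the longitudinal modes $P_{27}\nabla Z=P_{27}\tn Z$. Their squared norm is
$\frac67x(x-63)\|f\|^2$ for $Z=\dd f$ and $\frac12(\kappa^2-144)\|Z\|^2$ for $Z^\pm$, with no cross terms.
By \eqref{gap} only Killing vectors give zero, so
\begin{equation}\label{nh}
n_{27}=(n_7-n_K)+n_Y+n_h\qquad(x\ne0).
\end{equation}
Commuting derivatives with the help of \eqref{aR},
\begin{equation}
a_{acd}\tn_c\tn_bZ_d=\tn_b(DZ)_a+24a_{abe}Z_e-2a_{acd}a_{cbe}\tn_eZ_d .
\end{equation}
The ${\bf 27}$ part of the right hand side is $P_{27}\tn(D-2)Z$. Averaging with $D\tn Z=-6\tn Z$ yields
\begin{equation}\label{long}
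P_{27}D\,(P_{27}\tn Z)=P_{27}\tn\left(\tfrac12D-4\right)Z .
\end{equation}

\subsection{3-forms}

A 2-tensor acts on forms by $S\cdot\omega=S_{ab}\,e^a\wedge i_b\omega$. Every 3-form is uniquely
$fa+i_Zc+h\cdot a$ with $h$ symmetric and traceless. We have $\dd a=12c$, and we again work modulo exact
forms.

Let $\Sigma$ be the symmetric part of $\nabla Z$. In the Lie derivative
$\mathcal L_Z=\nabla_Z+(\nabla Z)\cdot{}$, all terms except $\Sigma$ commute with $\star$, while
$\star(\Sigma\cdot c)=-\Sigma\cdot a+(\tr\Sigma)a$. Using $\nabla_Za=(i_Za)\cdot a=3i_Zc$ and
$P_7\nabla Z=\frac16i_{(D+6)Z}\,a$, we get
\begin{equation}\label{lie}
\begin{aligned}
\dd\, i_Za+12\,i_Zc=\mathcal L_Za&=\tfrac12\,i_{(D+12)Z}\,c+\Sigma\cdot a,\\
Q\,i_Zc=\star\mathcal L_Zc&=\tfrac12\,i_{(D+12)Z}\,c-\Sigma\cdot a+(\dv Z)\,a .
\end{aligned}
\end{equation}
Adding the two lines, and evaluating $Q(fa)$ directly, gives
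\begin{equation}\label{Q1}
Q\,i_Zc=i_{DZ}\,c+(\dv Z)\,a-\dd\, i_Za,\qquad Q(fa)=12fa-i_{\dd f}c .
\end{equation}

For symmetric traceless $h$, \eqref{schur} shows that $Q(h\cdot a)$ equals
$(\alpha P_{27}Dh+\beta h)\cdot a$ plus a term linear in $\dv h$, with universal constants $\alpha,\beta$.
In Appendix A we find $\alpha=1$ and $\beta=-2$. Hence
\begin{equation}\label{Q2}
Q(h^\pm\cdot a)=(\nu-2)\,h^\pm\cdot a .
\end{equation}

Now take $x\neq0$. By \eqref{schur}, $\dd Y$ is a multiple of $(DY)\cdot a$. It is non-zero because
$\Delta_2Y=xY$, so $(DY)\cdot a$ is exact. The first line of \eqref{lie} eliminates the longitudinal $h$, and
it shows that $i_Zc$ is exact when $Z$ is Killing. The quotient is thus spanned by the $fa$, the $i_Zc$ with
$Z$ orthogonal to the Killing vectors, and the $h^\pm\cdot a$. These form a basis, since by \eqref{nh} the
quotient contains
\[
n_1+n_7+n_{27}-(n_7+n_Y)=n_1+(n_7-n_K)+n_h
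\]
multiplets. For $x=0$ the only 3-forms are $a$ and the $h^\pm\cdot a$, and none is exact. On the pair $fa$,
$i_{\dd f}c$, equation \eqref{Q1} gives $(Q-12)(Q+6)=x$. We conclude that
\begin{equation}
f:\ Q=3\pm\rho_{81},\qquad \text{non-Killing }Z^\pm:\ Q=\kappa,\qquad h^\pm:\ Q=\nu-2,
\end{equation}
with only the upper sign for constant $f$.

\subsection{Spin 3/2}

Write a vector-spinor as $\psi_b=S_{ab}\zeta_a+X_b\zeta$, or $(S,X)$ for short. The calculation that gave
\eqref{dirac} now gives
\begin{equation}\label{RS}
\slashed D(S,X)=\left(-DS+\tfrac32S-S^T+\delta\tr S-cS+\nabla X,\ \ -\nabla_aS_{ab}-\tfrac{21}2X_b\right).
\end{equation}
On an Einstein space $\slashed D$ preserves the gauge modes $\gamma_b\chi+\nabla_b\chi'$. Their orthogonal
complement consists of the transverse gamma-traceless modes, so we may compute on the quotient. If a gauge
mode vanishes then $\chi'$ is a twistor spinor, which forces $\slashed D^2\chi'=(\frac{21}2)^2\chi'$ and so
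$\chi'\propto\zeta$. For $x\ne0$ the number of multiplets in the quotient is therefore
\begin{equation}\label{RScount}
(n_1+2n_7+n_{14}+n_{27})-2(n_1+n_7)=n_h+2n_Y+2n_Z-n_K .
\end{equation}

The mode $(h^\pm,0)$ has eigenvalue $\frac12-\nu$. On the pair $Y,DY$, equation \eqref{RS} reads
$Y\mapsto\frac92Y-DY$ and $DY\mapsto-xY-\frac32DY$. A non-constant $f$ gives four vector-spinors,
$(f\delta,0)$, $(i_{\dd f}a,0)$, $(\nabla\dd f,0)$ and $(0,\dd f)$. Their span contains the four independent
gauge modes built from $f$, so it does not contribute.

For $Z=Z^\pm$ put $V=\nabla Z$, $U=i_Za$ and $\chi=Z_a\zeta_a$. The gauge modes
\[
\gamma_b\chi=-(U,Z),\qquad \nabla_b\chi=\left(V^T+\tfrac32U,\,-\tfrac32Z\right)
\]
give $(U,0)\equiv-(0,Z)$ and $(V^T,0)\equiv3(0,Z)$. From \eqref{Dgrad}, \eqref{DU} and \eqref{aa} we have
$DV=-5V-2V^T+(3-\kappa)U$ and $cV=(\kappa+6)U-V+V^T$. Also $-\Box Z=(\kappa^2-90)Z$. Thus
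\begin{equation}
\slashed D(0,Z)=(V,0)-\tfrac{21}2(0,Z),\qquad
\slashed D(V,0)\equiv\tfrac{15}2(V,0)+(\kappa^2-81)(0,Z).
\end{equation}
For a Killing vector $V=-V^T$, which leaves one mode with eigenvalue $-\frac{27}2=\kappa-\frac32$. The modes
we have listed span the quotient and their number equals \eqref{RScount}. Hence
\begin{equation}
h^\pm:\ \slashed D_{3/2}=\tfrac12-\nu,\qquad Y:\ \slashed D_{3/2}=\tfrac32\pm\rho_9,\qquad
Z^\pm:\ \slashed D_{3/2}=\kappa-\tfrac32,\ \ -\kappa-\tfrac32 ,
\end{equation}
where the last value is absent for Killing vectors. For $x=0$ the only gauge mode is $(\delta,0)$. What
remains is $(h^\pm,0)$ and the harmonic $(Y,0)$, which takes the upper sign.

\section{Multiplicities}

It remains to find $n_Z^\pm$, $n_Y$ and $n_h^\pm$. The sums $n_Z$ and $n_h$ follow from counting. Since $D$
takes only two values on the $Z^\pm$, and two on the $h^\pm$, the differences follow from its trace. From
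now on each number $n$ is combined over all $r$ into the formal sum $\sum_rn(r)[r]$, at fixed $\lambda$.

\subsection{The trace of $D$}

The modes with given $\lambda$ and $r$ form a direct sum over the $H$ irreps in \eqref{branch}, and only the
diagonal blocks of $D$ enter its trace. A horizontal derivative changes $l$ by one, so it has no diagonal
block. We are left with $a_{a\hat\imath b}T_{\hat\imath}$.

The matrix $a_{a\hat\imath b}$ equals $2\sK^i_{ab}$ on horizontal indices and $-\sK^i_{ab}$ on vertical ones.
By the Wigner-Eckart theorem, its diagonal block on an $H$ irrep is a number $\sigma$ times the generator
$\sK^i$ of that irrep. On symmetric tensors we average over the two indices. For mixed tensors, the
horizontal and vertical spins project onto the total spin with factors $(\frac13,\frac23)$ in $(1,3)$ and
$(-\frac13,\frac43)$ in $(1,1)$. The singlet does not contribute, and the other values are
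\begin{equation}
\begin{array}{c|cc|cccc}
&\multicolumn{2}{c|}{\bf 7}&\multicolumn{4}{c}{\bf 27}\\
(l,t)&(0,2)&(1,1)&(0,4)&(1,1)&(1,3)&(2,2)\\\hline
\sigma&-1&2&-\frac12&-1&0&1
\end{array}
\end{equation}
The diagonal block of $D$ is $\sigma\,T_{\hat\imath}K_i$. On a summand $[r]\subset[t][k]$,
\begin{equation}\label{theta}
T_{\hat\imath}K_i=5B_iB_i-5C_iC_i-K_iK_i=\tfrac14t(t+2)+\tfrac54r(r+2)-\tfrac54k(k+2).
\end{equation}

To sum these, represent $[k]$ by $z^{k+1}-z^{-k-1}$ and put $\partial=z\,\dd/\dd z$, $u_j=z^j+z^{-j}$ and
$v_j=z^j-z^{-j}$. Then
\begin{equation}\label{rules}
u_j[k]=[k+j]+[k-j],\qquad v_j\partial[k]=(k+1)\big([k+j]-[k-j]\big),
\end{equation}
where during the calculation $[-1]=0$ and $[-k-2]=-[k]$. Tensoring with $[t]$ is multiplication by the
character $\chi_t$, and $k(k+2)$ is the eigenvalue of $\partial^2-1$. Weighting each summand of $[t]L$ by
\eqref{theta} therefore gives $\theta_tL$, with
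$\theta_t=\frac14t(t+2)\chi_t+\frac54[\partial^2,\chi_t]$. Explicitly,
\begin{equation}
\begin{gathered}
\theta_1=2u_1+\tfrac52v_1\partial,\qquad \theta_2=2+7u_2+5v_2\partial,\\
\theta_4=6+11u_2+26u_4+(5v_2+10v_4)\partial .
\end{gathered}
\end{equation}
The traces of $D$ on ${\bf 7}$ and of $P_{27}D$ on ${\bf 27}$, counted per multiplet, are
\begin{equation}\label{tr1}
\tau_7=-\theta_2L_0+2\theta_1L_1,\qquad \tau_{27}=-\tfrac12\theta_4L_0-\theta_1L_1+\theta_2L_2 .
\end{equation}
The numbers of modes follow from \eqref{branch}:
\begin{equation}\label{dims}
\begin{gathered}
n_1=L_0,\qquad n_7=(1+u_2)L_0+u_1L_1,\qquad n_{14}=(1+u_2)L_0+(u_1+u_3)L_1+L_2,\\
n_{27}=(2+u_2+u_4)L_0+(2u_1+u_3)L_1+(1+u_2)L_2 .
\end{gathered}
\end{equation}

Assume $\lambda>0$, so that $x\ne0$ and $n_Z=n_7-n_1$. Evaluating the same traces on the modes of Section 3,
with \eqref{long} for the longitudinal ones, gives
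\begin{equation}\label{tr2}
\begin{aligned}
\tau_7&=-6n_1+n_Z+\rho_{49}(n_Z^+-n_Z^-),\\
\tau_{27}&=\left(\tfrac12\tau_7-4n_7+10n_K\right)+2n_Y+n_h+\rho_1(n_h^+-n_h^-).
\end{aligned}
\end{equation}
Here $\rho_j$ multiplies each $[r]$ by its value at that $r$. Combining \eqref{nY}, \eqref{nh} and
\eqref{tr1}--\eqref{tr2}, we arrive at
\begin{equation}\label{master}
\begin{aligned}
n_Z&=u_2L_0+u_1L_1,\\
n_Y&=L_0+u_3L_1+L_2,\\
n_h&=u_4L_0+u_1L_1+u_2L_2+n_K,\\
\rho_{49}(n_Z^+-n_Z^-)&=(4-8u_2-5v_2\partial)L_0+(3u_1+5v_1\partial)L_1,\\
\rho_1(n_h^+-n_h^-)&=(2u_2-14u_4-5v_4\partial)L_0-(u_1+2u_3+5v_1\partial)L_1\\
&\quad+(6u_2+5v_2\partial)L_2-11n_K .
\end{aligned}
\end{equation}

\subsection{The four families}

The equations \eqref{master} are linear, so we may insert the blocks \eqref{blocks} one at a time. Killing
vectors have $\rho_1=11$, so the only effect of the $n_K$ terms is to add $n_K$ to $n_h^-$. We include this
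below with the short blocks.

\paragraph{Long.} Here $L_1=u_1L_0$ and $L_2=(1+u_2)L_0$. Using $\partial u_j=u_j\partial+jv_j$,
\begin{equation}
\begin{aligned}
(3u_1+5v_1\partial)\,u_1&=8u_2-4+5v_2\partial,\\
(u_1+2u_3+5v_1\partial)\,u_1&=2u_4+8u_2-8+5v_2\partial,\\
(6u_2+5v_2\partial)(1+u_2)&=16u_4+6u_2-8+5(v_2+v_4)\partial .
\end{aligned}
\end{equation}
Both differences in \eqref{master} therefore vanish, and
\begin{equation}
n_Z^\pm=[2][k],\qquad n_Y=[4][k]+[2][k],\qquad n_h^\pm=[4][k]+[k].
\end{equation}

\paragraph{Extra, $k\ge1$.} We find $n_Z=0$, $n_Y=[k]$ and
\begin{equation}
n_h=[k+2]+[k-2],\qquad \rho_1(n_h^+-n_h^-)=(5k+11)[k+2]-(5k-1)[k-2].
\end{equation}
For $\lambda=10k(k+2)$, equation \eqref{x} gives $\rho_1=5k+11$ at $r=k+2$ and $\rho_1=5k-1$ at $r=k-2$. So
$n_h^+=[k+2]$ and $n_h^-=[k-2]$.

\paragraph{Semi-short.} This block is a long block minus an extra block with label $k+2$, at the same
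$\lambda$. Its contribution is the difference of the two results above.

\paragraph{Short, $k\ge1$.} The rules \eqref{rules} give
\begin{equation}
\begin{gathered}
n_Z=[k+2]+[k]+2[k-2],\qquad n_Y=[k+2]+[k]+[k-2]+[k-4],\\
n_h=[k+4]+2[k]+[k-2]+2[k-4],\\
\rho_{49}(n_Z^+-n_Z^-)=-(5k+13)[k+2]+(5k+7)[k],\\
\rho_1(n_h^+-n_h^-)=-(5k+19)[k+4]+(5k+1)[k-2].
\end{gathered}
\end{equation}
For $\lambda=10k(k+4)$, the four numbers in round brackets are exactly the values of $\rho_{49}$ and $\rho_1$
at the corresponding $r$. Hence
\begin{equation}
\begin{aligned}
n_Z^+&=[k]+[k-2],& n_h^+&=[k]+[k-2]+[k-4],\\
n_Z^-&=[k+2]+[k-2],\qquad& n_h^-&=[k+4]+[k]+[k-4].
\end{aligned}
\end{equation}
We can now locate the Killing vectors with $\lambda>0$. The condition $x=120$ requires
$(\lambda,r)=(75,1)$ or $(120,0)$. No scalar has $\lambda=75$. At $\lambda=120$, only the short blocks with
$k=2$ have a singlet in $n_Z^-$. Each of them therefore has $n_K=[0]$, which cancels the term $[k-4]=-[0]$ in
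its $n_h^-$. For $k=1$, the term $[k-4]=-[1]$ cancels $[k]$.

\paragraph{The level $\lambda=0$.} Here $(L_0,L_1,L_2)=([0],0,g_0[0])$. The only 1-forms are a triplet with
$D=-12$ by \eqref{tr1}, namely the Reeb vectors. By \eqref{nY}, $n_Y=g_0[0]$. These modes are harmonic, so
$g_0=b_2(M)$. There are no longitudinal modes and no $DY$, so all of $n_{27}=[0]+[4]+g_0[2]$ consists of
$h^\pm$. The trace is $\tau_{27}=-18[4]+12g_0[2]$, and $\rho_1=1,19,11$ for $r=0,4,2$. Thus
$n_h^-=[0]+[4]$ and $n_h^+=g_0[2]$.

\medskip
All cases are combined in Table \ref{mult}. Any group of tri-Sasakian automorphisms acts on $\cF$ and
commutes with every operator we have used. The modes in a column therefore transform under it in the same way
as the scalar harmonic or extra field that they come from.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}
\hline
&long&semi-short&short&extra\\
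$\lambda$&$>10(k+2)(k+4)$&$10(k+2)(k+4)$&$10k(k+4)$&$10k(k+2)$\\\hline\hline
$f$&$[k]$&$[k]$&$[k]$&--\\
$Z^+$&$[2][k]$&$[2][k]$&$[1][k-1]$&--\\
$Z^-$&$[2][k]$&$[2][k]$&$[k+2]+[k-2]$&--\\
$Y$&$[4][k]+[2][k]$&$[4][k]+[1][k-1]$&$[3][k-1]$&$[k]$\\
$h^+$&$[4][k]+[k]$&$[3][k-1]+[k]$&$[2][k-2]$&$[k+2]$\\
$h^-$&$[4][k]+[k]$&$[4][k]$&$[k+4]+[k]^\dagger+[k-4]$&$[k-2]$\\\hline
\end{tabular}
\caption{The $Sp_1^C$ irreps $[r]$ of the primary modes, for each scalar multiplet or extra field with
$k\ge0$. In this table a symbol with a negative label is zero. The term marked $\dagger$ is omitted for
$k=1$.}
\label{mult}
\end{table}

\section{Supermultiplets and examples}

\subsection{Supermultiplets}

Write the $AdS_4$ energy as $E_0=\frac32+\frac{\varepsilon}6$. For $m=3$ the Freund-Rubin mass formulas
\cite{DNP,KN} read
\begin{equation}\label{mass}
\begin{aligned}
2^+&:\ |\varepsilon|=\sqrt{\Delta_0+81},&
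\tfrac32&:\ |\varepsilon|=|\slashed D_{1/2}+\tfrac92|,\\
1^-&:\ |\varepsilon|=\sqrt{\Delta_1+36}\pm9,&
1^+&:\ |\varepsilon|=\sqrt{\Delta_2+9},\\
0^+&:\ |\varepsilon|=|\sqrt{\Delta_0+81}\pm18|,\ \sqrt{\Delta_L-27},\quad&
0^-&:\ |\varepsilon|=|Q+9|,\\
\tfrac12&:\ |\varepsilon|=|\slashed D_{1/2}-\tfrac{27}2|,\ |\slashed D_{3/2}-\tfrac92|,
\end{aligned}
\end{equation}
where the lower $0^+$ branch is absent for the constant mode. On inserting the eigenvalues of Section 3, the
fields coming from each primary mode fill complete $\mathcal N=1$ multiplets. We label a multiplet by its
member of highest spin:
\begin{equation}\label{multiplets}
\begin{aligned}
f&:&&\text{spin }2,\ \ \varepsilon=\rho_{81};&&\text{two Wess-Zumino},\ \ \varepsilon=|\rho_{81}\pm15|,\\
Z^\pm&:&&\text{spin }\tfrac32,\ \ \varepsilon=\rho_{49}\mp5;&&\text{spin }1^-,\ \ \varepsilon=\rho_{49}\pm10,\\
Y&:&&\text{spin }1^+,\ \ \varepsilon=\rho_9,\\
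h^\pm&:&&\text{Wess-Zumino},\ \ \varepsilon=|\rho_1\pm5| .
\end{aligned}
\end{equation}
The constant $f$ gives the massless graviton multiplet and only the upper Wess-Zumino multiplet. Killing
vectors and harmonic 2-forms give $3+s_2+b_2$ massless vector multiplets. Wess-Zumino multiplets with
$\varepsilon<3$ allow a second boundary condition, $\varepsilon\to-\varepsilon$, as on the sphere \cite{KN}.
The spectrum of the skew-whiffed $\mathcal N=0$ vacuum is obtained by reversing the signs of $Q$,
$\slashed D_{1/2}$ and $\slashed D_{3/2}$ in \eqref{mass}.

As an application, consider the Wess-Zumino multiplets with energies $(2,\frac52,3)$, which are dual to
marginal superpotential deformations. They have $\varepsilon=6$, so they come from $f$ with $x=360$, from
$h^-$ with $x=120$, or from $h^+$ with $x=0$. By Table \ref{mult} the last case never occurs, and the second
occurs only for long singlets with $\lambda=120$. These multiplets therefore correspond one-to-one to the
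tri-Sasakian scalar harmonics with
\begin{equation}\label{marginal}
(\mu,k)=(24,0),\quad(72,0),\quad(60,1),\quad(40,2).
\end{equation}

The modes with $\Delta_L\le12m^2=108$ provide an independent check. By Table \ref{mult} they are all
singlets of type $h^-$. The constant gives $\Delta_L=28$, the extra fields with $k=2$ give $\Delta_L=76$, and
the invariant harmonics with $16<\mu\le24$ give $\Delta_L=5\mu+32-4\sqrt{5\mu+1}$. After division by $5$ for
the different normalisation, this is the list in Theorems 1.1 and 1.3 of \cite{NS1}. Equation \eqref{gk} adds
a formula for the multiplicity $g_2$ of the eigenvalue $76$.

\subsection{The squashed seven-sphere}

The scalar harmonics are the irreps $(p,q)$ of $Sp_2$, each once, with $k=p$ and $\mu=(p+2q)(p+2q+6)$. Then
$x=20C_G(p,q;r)$. They are short for $q=0$, semi-short for $q=1$ and long for $q\ge2$. We have $e_k=2(k+1)$,
$s_k=\binom{k+3}3$ and, for $k\ge1$, $s'_{k-2}=\frac13(k-1)(k+1)(k+3)$. So \eqref{gk} gives $g_k=0$ for all
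$k$.

The long column of Table \ref{mult} yields $1$, $6$, $6$, $8$ and $14$ towers with highest spin $2$,
$\frac32$, $1^-$, $1^+$ and $\frac12$, as in \cite{NPP,KN}. The energies \eqref{multiplets} agree with the
universal formula (1.1) of \cite{DMS}. The rows $h^\pm$ give a derivation, at all levels, of the assignment
that \cite{KN} took from \cite{DMS}.

\subsection{The squashed $N^{0,1,0}$}

Here $\cB=\mathbb{CP}^2$, and the scalar harmonics in the $SU(3)$ irrep $(p,q)$ are its isospin multiplets of
zero hypercharge. Up to conjugation we may take $p\ge q$. Such multiplets exist when $p=q+3n$, and then
\begin{equation}\label{N010}
k=2n,\ 2n+2,\ \dots,\ 2n+2q,\qquad \lambda=\tfrac{40}3\,(p^2+pq+q^2+3p+3q),
\end{equation}
with each $k$ occurring once. We have used that $\Lambda$ is the Casimir operator on a symmetric space. Its
normalisation follows from $\Lambda=120$ on the Killing vectors of $\cB$.

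For the largest $k$ one finds $\lambda-10(k+2)(k+4)=40(n-1)(q+2n+2)$. This multiplet is short for $n=0$ and
semi-short for $n=1$. All other multiplets are long. Every stabiliser is $\mathbb Z_2$, so only even $k$
contribute to \eqref{gk}. We have $e_{2j}=3(2j+1)$, $s_{2j}=(j+1)^3$ and, for $j\ge1$,
$s'_{2j-2}=(j-1)(j+2)(2j+1)$. This gives $g_k=\delta_{k0}$, the single extra field being the K\"ahler form.

Equation \eqref{N010}, Table \ref{mult} and \eqref{multiplets} thus give the whole spectrum of this vacuum.
The lowest $SU(3)$ irreps carry the following values of $r$:
\begin{equation}
\begin{array}{c|c|c|c|c|c|c|c}
&\lambda&f&Z^+&Z^-&Y&h^+&h^-\\\hline
{\bf 1}&0&0&-&2&0&2&0,4\\
{\bf 8}&120&0,2&0,2,2&0,2,4&2,2,4,4&0,2,4&0,2,4,6\\
{\bf 10},\overline{\bf 10}&240&2&0,2,4&0,2,4&0,2,2,4,6&2,2,4&2,4,6
\end{array}
\end{equation}
By \eqref{marginal}, the marginal multiplets form $({\bf 8},{\bf 1})+({\bf 10},{\bf 3})+
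(\overline{\bf 10},{\bf 3})$ of $SU(3)\times SU(2)$. The octet is the space of infinitesimal weak $G_2$
deformations found in \cite{AS}.

\section{Conclusions}

The eigenvalues of all seven operators are collected in Table \ref{eig}. Each primary mode in Table
\ref{mult} contributes every entry of its column in Table \ref{eig} exactly once, and there are no other
modes. Together with \eqref{x} and \eqref{gk}, this determines the spectrum of every squashed tri-Sasakian
seven-manifold from its scalar harmonics and its $SU(2)$ orbit types.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|c|}
\hline
&$f$&$Z^\pm$, \ $\kappa=1\pm\rho_{49}$&$Y$&$h^\pm$, \ $\nu=1\pm\rho_1$\\\hline\hline
$\Delta_0$&$x$&&&\\
$\Delta_1$&&$\kappa^2-36$&&\\
$\Delta_2$&$\{x+72\}$&$\kappa(\kappa-6)$&$x$&\\
$Q$&$3+\rho_{81}$, \ $\{3-\rho_{81}\}$&$\{\kappa\}$&&$\nu-2$\\
$\Delta_L$&&&$\{x+36\}$&$(\nu+1)^2+27$\\
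$\slashed D_{1/2}$&$-\frac32-\rho_{81}$, \ $\{-\frac32+\rho_{81}\}$&$\frac32-\kappa$&&\\
$\slashed D_{3/2}$&&$\kappa-\frac32$, \ $\{-\kappa-\frac32\}$&$\frac32+\rho_9$, \ $\{\frac32-\rho_9\}$&
$\frac12-\nu$\\\hline
\end{tabular}
\caption{Eigenvalues in units of $m/3$ for first order operators and $m^2/9$ for second order ones, with
$\rho_j=\sqrt{x+j}$. Entries in braces are absent for constant $f$, Killing $Z$ and harmonic $Y$.}
\label{eig}
\end{table}

The square roots and the tower structure known from the squashed sphere are therefore properties of the
tri-Sasakian fibration and do not depend on the $Sp_2$ symmetry.

The result has two limits. First, the scalar spectrum is an input. We have not computed it for the
inhomogeneous examples, although any bound on it now carries over to all fields. Second, the trace argument
uses the $SU(2)$ fibration, so it does not cover weak $G_2$ manifolds outside this class, such as
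$SO(5)/SO(3)$ and the generic Aloff-Wallach spaces.

\appendix

\section{Octonions: conventions and identities}

We follow the conventions of \cite{EN}, with $a=(\alpha,\hat\imath)$ and $\alpha=(0,i)$. The 't Hooft symbols
are antisymmetric, with $\eta^k_{ij}=\bar\eta^k_{ij}=\epsilon_{ijk}$ and
$\bar\eta^k_{0j}=-\eta^k_{0j}=\delta_{jk}$. Both sets obey $\eta^i\eta^j=-\delta^{ij}-\epsilon^{ijk}\eta^k$,
and the two sets commute. With $\omega^i=\frac12\bar\eta^i_{\alpha\beta}e^\alpha\wedge e^\beta$,
\begin{equation}
a=e^{\hat1\hat2\hat3}-e^{\hat\imath}\wedge\omega^i,\qquad
c=\star a=e^{0123}-\tfrac12\epsilon_{ijk}\,e^{\hat\imath\hat\jmath}\wedge\omega^k .
\end{equation}
These forms satisfy
\begin{equation}\label{aa}
a_{abe}a_{cde}=\delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc}+c_{abcd},\qquad
a_{acd}a_{bcd}=6\delta_{ab},\qquad c_{abcd}a_{cde}=4a_{abe}.
\end{equation}
Hence $cS=4S$ on ${\bf 7}$ and $cS=-2S$ on ${\bf 14}$. We use $\gamma_a=-i\Gamma_a$, so that
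$\{\gamma_a,\gamma_b\}=-2\delta_{ab}$ and $\slashed D=\gamma_a\nabla_a$. The Killing spinor obeys
\begin{equation}\label{spinor}
\nabla_a\zeta=\tfrac32\zeta_a,\qquad \gamma_a\zeta_b=-\delta_{ab}\zeta-a_{abc}\zeta_c .
\end{equation}

The $G_2$ tensor products
\begin{equation}\label{schur}
{\bf 7}\otimes{\bf 14}={\bf 7}+{\bf 27}+{\bf 64},\qquad
{\bf 7}\otimes{\bf 27}={\bf 7}+{\bf 14}+{\bf 27}+{\bf 64}+{\bf 77}
\end{equation}
are multiplicity free. By Schur's lemma, a $G_2$-covariant expression linear in $\tn Y$ or $\tn h$ is unique
up to scale in each listed irrep and zero in all others. In the ${\bf 7}$ it is a multiple of the divergence.

The constants in $Q(h\cdot a)$ can thus be fixed by examples. For $\alpha$, evaluate the principal symbols in
the direction $e^{\hat1}$ on $h=e^{\hat2}e^{\hat2}-e^{\hat3}e^{\hat3}$. The symbol of $D$ gives
$h'=e^{\hat2}e^{\hat3}+e^{\hat3}e^{\hat2}$, and
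\begin{equation}
\star\big(e^{\hat1}\wedge(h\cdot a)\big)=-e^{\hat3}\wedge\omega^2-e^{\hat2}\wedge\omega^3=h'\cdot a .
\end{equation}
So $\alpha=1$. For $\beta$, take the $\tn$-parallel tensor $h=4e^{\hat\imath}e^{\hat\imath}-3e^\alpha e^\alpha$,
for which $h\cdot a=14e^{\hat1\hat2\hat3}-2a$. Equation \eqref{ricci} gives
$Qe^{\hat1\hat2\hat3}=2(a-e^{\hat1\hat2\hat3})$, and $Qa=12a$. So $Q(h\cdot a)=-2h\cdot a$ and $\beta=-2$.

\section{The role of the Weyl tensor of the base}

Let $\slashed T_{l,k}=\gamma_\alpha T_\alpha$, now with four-dimensional gamma matrices. It acts on spinors of
$\cB$ with values in $(l,k)$. On these $A_i=\mathsf a_i+\mathsf a_i'$ and $B_i=\mathsf b_i+\mathsf b_i'$,
where the primed matrices act on $(l,k)$ and
\begin{equation}
\mathsf a_i=-\tfrac18\eta^i_{\alpha\beta}\gamma_\alpha\gamma_\beta,\qquad
\mathsf b_i=-\tfrac18\bar\eta^i_{\alpha\beta}\gamma_\alpha\gamma_\beta,\qquad
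\mathsf a_i\mathsf a_i+\mathsf b_i\mathsf b_i=-\tfrac34 .
\end{equation}
From \eqref{cartan}, $\slashed T^2=-T_\alpha T_\alpha-80\,\mathsf b_iB_i-80(\delta_{ij}+w_{ij})\mathsf a_iA_j$.
Hence
\begin{equation}
\slashed T^2-\Lambda=40(\mathsf b'_i\mathsf b'_i-\mathsf b_i\mathsf b_i)
+40(\delta_{ij}+w_{ij})(\mathsf a'_i\mathsf a'_j-\mathsf a_i\mathsf a_j).
\end{equation}
For spins $0$ and $\frac12$ the symmetrised product of two generators is proportional to $\delta_{ij}$. So $w$
drops out when $l\le1$, and the right hand side becomes $30-10k(k+2)-10l(l+2)$. This is \eqref{Tsq}.

We now prove the commutation property used in Section 2. The operator $\Lambda$ commutes with $A_i$, $B_i$,
$C_i$ and with constant matrices, so only $T_\alpha$ needs attention. The derivative of a field of type
$(l,k')$ splits into at most four gradients, of types $(l\pm1,k'\pm1)$, each occurring once. For $l=0,1$ and
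$k=k'\pm1$, the gradient $(l,k')\to(l+1,k)$ is proportional to a block of $\slashed T_{l,k}$. This block is
non-zero. Indeed, Clifford multiplication contracts the $Sp_1^B$ index of the derivative with that of the
spinor, which is a non-degenerate pairing, and the block then symmetrises the $Sp_1^A$ indices. The gradients
lowering $l$ are the adjoints of these.

By \eqref{Tsq}, $\Lambda$ commutes with $\slashed T_{l,k}$, and hence with each of its blocks. It therefore
commutes with all gradients between fields with $l\le2$. The horizontal part of an $H$-invariant first order
operator between such fields is a constant linear combination of components of these gradients, which proves
the claim.

\section{The number of extra fields}

Let $I_{l,k}$ be the index of $\slashed T_{l,k}$ from $(0,1)\otimes(l,k)$ to $(1,0)\otimes(l,k)$. The zero
modes were identified in Section 2.2, and give
\begin{equation}
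I_{0,k}=s_{k-1},\qquad I_{1,k}=s'_{k-2}-g_k-\delta_{k0}.
\end{equation}
Twisting the Dirac operator by the virtual bundle $(0,1)-(1,0)$ gives the Euler complex of even minus odd
forms. The index of the Euler complex with values in $(0,k)$ is therefore
\begin{equation}\label{euler}
I_{0,k+1}+I_{0,k-1}-I_{1,k}=s_k+s_{k-2}-s'_{k-2}+g_k+\delta_{k0}.
\end{equation}

Kawasaki's theorem \cite{Ka} expresses an orbifold index as a sum of Atiyah-Singer fixed point integrals over
the elements $\gamma$ of the local groups. In our case these groups are the stabilisers
$\Gamma\subset Sp_1^B$. For the twisted Euler complex, the integrand is the Euler form of the fixed set of
$\gamma$ times $\tr_{[k]}\gamma$. The curvature of the twist does not enter, because the Euler form already
has top degree. Triangulate $\cB$ compatibly with the orbit types. By the orbifold Gauss-Bonnet theorem the
index equals
\begin{equation}
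\sum_{\text{cells }\sigma}(-1)^{\dim\sigma}\frac1{|\Gamma_\sigma|}\sum_{\gamma\in\Gamma_\sigma}\tr_{[k]}\gamma
=\sum_\Gamma\chi_c(\cB_\Gamma)\dim[k]^\Gamma=e_k .
\end{equation}
Equating this with \eqref{euler} gives \eqref{gk}.

\begin{thebibliography}{99}
\bibitem{GS} K.~Galicki and S.~Salamon, \emph{Betti numbers of 3-Sasakian manifolds}, Geom. Dedicata 63
(1996) 45.
\bibitem{FKMS} T.~Friedrich, I.~Kath, A.~Moroianu and U.~Semmelmann, \emph{On nearly parallel
$G_2$-structures}, J. Geom. Phys. 23 (1997) 259.
\bibitem{BGMR} C.P.~Boyer, K.~Galicki, B.M.~Mann and E.G.~Rees, \emph{Compact 3-Sasakian 7-manifolds with
arbitrary second Betti number}, Invent. Math. 131 (1998) 321.
\bibitem{DNP} M.J.~Duff, B.E.W.~Nilsson and C.N.~Pope, \emph{Kaluza-Klein supergravity}, Phys. Rept. 130
(1986) 1.
\bibitem{NPP} B.E.W.~Nilsson, A.~Padellaro and C.N.~Pope, \emph{The role of singletons in $S^7$
compactifications}, arXiv:1811.06228.
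\bibitem{EN} S.~Ekhammar and B.E.W.~Nilsson, \emph{On the squashed seven-sphere operator spectrum},
arXiv:2105.05229.
\bibitem{DMS} B.~Duboeuf, E.~Malek and H.~Samtleben, \emph{Kaluza-Klein spectrometry beyond consistent
truncations: the squashed $S^7$}, arXiv:2212.01135.
\bibitem{KN} J.~Karlsson and B.E.W.~Nilsson, \emph{The complete Kaluza-Klein spectra of $\mathcal N=1$ and
$\mathcal N=0$ M-theory on $AdS_4\times(\text{squashed }S^7)$}, arXiv:2305.00916.
\bibitem{CK} D.~Cassani and P.~Koerber, \emph{Tri-Sasakian consistent reduction}, arXiv:1110.5327.
\bibitem{NS1} P.-A.~Nagy and U.~Semmelmann, \emph{The $G_2$ geometry of 3-Sasaki structures},
arXiv:2101.04494.
\bibitem{FGT} P.~Fr\'e, L.~Gualtieri and P.~Termonia, \emph{The structure of $\mathcal N=3$ multiplets in
$AdS_4$ and the complete $Osp(3|4)\times SU(3)$ spectrum of M-theory on $AdS_4\times N^{0,1,0}$},
hep-th/9909188.
\bibitem{SW} U.~Semmelmann and G.~Weingart, \emph{Vanishing theorems for quaternionic K\"ahler manifolds},
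math/0001061.
\bibitem{HS} Y.~Homma and U.~Semmelmann, \emph{Eigenvalue estimates and stability of positive
quaternion-K\"ahler manifolds}, arXiv:2604.01333.
\bibitem{DF} R.~D'Auria and P.~Fr\'e, \emph{Universal Bose-Fermi mass relations in Kaluza-Klein supergravity
and harmonic analysis on coset manifolds with Killing spinors}, Annals Phys. 162 (1985) 372.
\bibitem{AS} B.~Alexandrov and U.~Semmelmann, \emph{Deformations of nearly parallel $G_2$-structures},
arXiv:1101.2143.
\bibitem{Fr} T.~Friedrich, \emph{The second Dirac eigenvalue of a nearly parallel $G_2$-manifold},
arXiv:1104.0745.
\bibitem{BG} C.P.~Boyer and K.~Galicki, \emph{3-Sasakian manifolds}, hep-th/9810250.
\bibitem{AD} I.~Agricola and G.~Dileo, \emph{Generalizations of 3-Sasakian manifolds and skew torsion},
arXiv:1804.06700.
\bibitem{NS2} P.-A.~Nagy and U.~Semmelmann, \emph{Eigenvalue estimates for 3-Sasaki structures},
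arXiv:2107.12982.
\bibitem{Ka} T.~Kawasaki, \emph{The index of elliptic operators over V-manifolds}, Nagoya Math. J. 84
(1981) 135.
\end{thebibliography}

\end{document}
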